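\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ratner}{Ratner's theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\f}{\mathfrak f}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[The Oppenheim conjecture for pairs]{A short proof of the Oppenheim conjecture for a quadratic form and a linear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gorodnik's theorem on the density of the values $(Q(x),L(x))$ of a quadratic form and a linear form at primitive integer vectors. Instead of classifying the groups that Ratner's theorem can produce, we show by one differentiation that any such group has open orbits in $\R^d$. The proof treats all dimensions at once. It also proves the stronger statement that Gorodnik conjectured.
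\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a nondegenerate quadratic form and $L$ a nonzero linear form on $\R^d$. Let $B$ be the symmetric bilinear form with $B(x,x)=Q(x)$. Orthogonal complements refer to $B$. Define the vector $e$, the hyperplane $K$ and the pencil $\cP$ by
\[
L=B(e,\cdot),\qquad K=\ker L=e^\perp,\qquad
\cP=\{\alpha Q+\beta L^2:\alpha,\beta\in\R\}.
\]
A form is \emph{rational} if its coefficients are rational.

\begin{thm}\label{main}
Suppose that $\cP$ contains no nonzero rational form, and that at least one of the following holds:
\begin{enumerate}
\item[(a)] $d\ge4$ and $Q|_K$ is indefinite;
\item[(b)] $d\ge3$ and $Q(e)=0$, that is, $K$ is tangent to the cone $\{Q=0\}$.
\end{enumerate}
Then $\{(Q(x),L(x)):x\in\Z^d\text{ primitive}\}$ is dense in $\R^2$.
\end{thm}

\subsection*{Previous results}
After Margulis proved the Oppenheim conjecture (see \cite{Bo}), Dani and Margulis \cite{DM} proved case (b) for $d=3$. Case (a) is the main theorem of Gorodnik \cite{Go}.

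Gorodnik first reduces to $d=4$ by a study of rational hyperplane sections. He then applies Ratner's theorem to the stabilizer of $(Q,L)$ and obtains an intermediate group $F$. The possibilities for $F$ are examined one by one, separately for nondegenerate and degenerate $Q|_K$. This uses Shah's description of $F$ as an algebraic $\mathbb Q$-group \cite{Sh}, the Levi--Malcev theorem, and a table of semisimple Lie algebras and their representations.

For nondegenerate $Q|_K$ there are later treatments that work directly in dimension $d$. Sargent \cite{Sa} allows several linear forms, and Han, Lim and Mallahi-Karai \cite{HLM} obtain counting asymptotics. Both classify the possible groups $F$. Neither covers degenerate $Q|_K$, which is the longest case in \cite{Go}. Lazar \cite{La} gives an $S$-arithmetic variant that follows Gorodnik's method.

Gorodnik conjectured \cite[\S6]{Go} that for $d\ge4$ it suffices, in place of (a), that $Q+\beta L^2$ be indefinite for every real $\beta$. He remarked that his method can be adapted to prove this for $d=4$, and showed that the reduction to lower dimension fails. The conjecture is recorded as open in \cite{La,Sa}, and I know of no earlier proof for $d\ge5$.

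\subsection*{What is new}
The proof below has no reduction of dimension, no classification of subgroups or representations, and no theory of algebraic groups. Its only deep input is Ratner's theorem, on which the earlier proofs of (a) also rest.

The new step is Lemma~\ref{open}. It shows that if the $F$-orbit of a point outside $K\cup\R e$ were not open, then $F$ would preserve a nonzero subspace of $\cP$. Irrationality rules this out. Case (b) comes from the same argument, and it gives Gorodnik's conjecture (Corollary~\ref{conj}).

The other ingredients are classical. The passage from orbit closures to values of forms goes back to Raghunathan and Margulis, and is used here as in \cite{Go}. The nilpotent maps in Lemma~\ref{stab} generate Eichler transformations. The recurrence argument in Lemma~\ref{irr} is the proof of the Borel density theorem due to Furstenberg and Dani \cite{Fu,Da}. It is followed by standard Galois descent, which also appears in \cite{Go,Sa}.

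\section{The stabilizer}

We begin with a standard fact about quadrics. The differential of a function $T$ at $x$ is written $DT_x$.

\begin{lem}\label{quadric}
Let $R$ be a real quadratic form of rank at least $3$, with $R(x)=0$ and $DR_x\ne0$. A quadratic form $T$ that vanishes on $\{R=0\}$ near $x$ is a multiple of $R$.
\end{lem}

\begin{proof}
The vector $x$ lies in a hyperbolic plane. So there are linear coordinates $(s,t,z)$, with $z$ a vector, in which $x=(1,0,0)$ and $R=st-q(z)$, where $q\ne0$. After subtracting a multiple of $R$, we may write
\[
T=as^2+s\,\ell(z)+r(z)+t\,m(z)+ct^2,
\]
with $\ell,m$ linear and $r$ quadratic. Then $T(1,q(z),z)=a+\ell+r+qm+cq^2$ vanishes for small $z$. Its five terms are homogeneous of degrees $0,1,2,3,4$. So they all vanish, and $T=0$.
\end{proof}

Assume the hypotheses of Theorem~\ref{main} until its proof is complete. The radical of $Q+\beta L^2$ is $\{y:y+\beta L(y)e=0\}$. It lies in $\R e$, and it is zero if $Q(e)=0$. Hence
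\begin{equation}\label{rank}
\operatorname{rank}(Q+\beta L^2)\ge3\qquad\text{for all }\beta\in\R.
\end{equation}
Put
\[
\Omega=\R^d\setminus(K\cup\R e),\qquad
R_x=Q-\frac{Q(x)}{L(x)^2}\,L^2\quad(x\in\Omega).
\]
Thus $R_x$ spans the line of forms in $\cP$ that vanish at $x$.

Let $\cN$ be the set of nilpotent real matrices $X$ that are skew with respect to $B$ and have image in $K$. Let $H\subset\SL_d(\R)$ be the group generated by $\exp\cN$. It preserves $Q$ and $L$, and it is generated by unipotent one-parameter subgroups.

\begin{lem}\label{stab}
Let $x\in\Omega$.
\begin{enumerate}
\item[(i)] The vectors $Xx$ with $X\in\cN$ span $\{e,x\}^\perp$.
\item[(ii)] A quadratic form that vanishes on $Hx$ is a multiple of $R_x$.
\item[(iii)] Every $H$-invariant real quadratic form lies in $\cP$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Clearly $Xx\in\{e,x\}^\perp$. Call $u\in K$ \emph{admissible} if $Q(u)=0$ and $B(u,x)\ne0$. For such a $u$ and any $v\in\{e,x,u\}^\perp$, put
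\[
Xy=B(u,y)v-B(v,y)u.
\]
This map is skew and has image in $K$. Since $Xu=0$ and $Xv=-Q(v)u$, we have $X^3=0$. So $X\in\cN$, and $Xx=B(u,x)v$. The span in question therefore contains $\{e,x,u\}^\perp$.

If $Q(e)=0$, take $u=e$ and we are done. Otherwise (a) holds, and $Q|_K$ is nondegenerate and indefinite, of rank $d-1\ge3$. By Lemma~\ref{quadric}, no product of two nonzero linear forms on $K$ vanishes on its null cone. Since $B(\cdot,x)$ is nonzero on $K$, it follows that the admissible vectors span $K$. As $K+\R x=\R^d$ and $d\ge4$, there are admissible $u_1,u_2$ with $e,x,u_1,u_2$ linearly independent. The spaces $\{e,x,u_i\}^\perp$ are two distinct hyperplanes of $\{e,x\}^\perp$, so they span it.

(ii) Near $x$, the level set $M=\{Q=Q(x),\ L=L(x)\}$ is a manifold, with tangent space $\{e,x\}^\perp$ at $x$. Choose a basis $X_1x,\dots,X_{d-2}x$ of this space with $X_i\in\cN$. The inverse function theorem, applied to $(t_i)\mapsto\exp(t_1X_1)\cdots\exp(t_{d-2}X_{d-2})x$, shows that $Hx$ contains a neighbourhood of $x$ in $M$.

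If $y$ is near $x$ and $R_x(y)=0$, then $(L(x)/L(y))y$ lies in that neighbourhood. So a quadratic form that vanishes on $Hx$ vanishes on $\{R_x=0\}$ near $x$. The differential of $R_x$ at $x$ is nonzero because $x\notin\R e$. Now apply \eqref{rank} and Lemma~\ref{quadric}.

(iii) If $T$ is $H$-invariant, apply (ii) to $T-T(x)L(x)^{-2}L^2$.
\end{proof}

\section{Proof of the theorem}

Let $\Gamma=\SL_d(\Z)$. We use the orbit closure theorem \cite{Ra} in the following form; see also \cite[Theorem 3]{Ra2}.

\begin{ratner}
Let $H\subset\SL_d(\R)$ be generated by unipotent one-parameter subgroups. Then there is a closed connected subgroup $F\supset H$ of $\SL_d(\R)$ such that $\overline{H\Gamma}=F\Gamma$ and $F/(F\cap\Gamma)$ carries an $F$-invariant probability measure.
\end{ratner}

Take this $F$ for our group $H$. Put $\Delta=F\cap\Gamma$, and let $\f\supset\cN$ be the Lie algebra of $F$. The group $F$ and its Lie algebra act on quadratic forms by
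\[
g\cdot T=T\circ g^{-1},\qquad (X\cdot T)(y)=-DT_y(Xy).
\]

\begin{lem}\label{irr}
No nonzero subspace of $\cP$ is $F$-invariant.
\end{lem}

\begin{proof}
Suppose otherwise. Then some line in $\cP$ is invariant: if $\cP$ itself is invariant, so is $\R L^2$, by \eqref{rank}. Hence the set $E$ of nonzero complex quadratic forms that are common eigenvectors of $\Delta$ is nonempty.

We claim that $H$ fixes each $T\in E$. The formula $\phi(g\Delta)=[g\cdot T]$ defines a continuous $F$-equivariant map from $F/\Delta$ to the projective space of complex quadratic forms. Let $u\in\exp\cN$. For any form $T'\ne0$, the form $u^n\cdot T'$ is polynomial in $n$. So $[u^n\cdot T']$ converges as $n\to\infty$, necessarily to a point fixed by $u$. It follows that $u$ fixes $\phi(p)$ whenever $p\in F/\Delta$ is recurrent under $u$. The invariant probability measure has full support, so such $p$ are dense by Poincar\'e recurrence. By continuity $u$ fixes $[T]$. Since $u$ acts unipotently, it fixes $T$. This proves the claim.

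Lemma~\ref{stab}(iii), applied to real and imaginary parts, now shows that the complex span $W$ of $E$ lies in $\cP+i\cP$. Let the field automorphisms of $\C$ act on the coefficients of forms. They preserve $E$, because $\Delta$ consists of integer matrices. So they preserve $W$, and they fix each member of its unique reduced echelon basis with respect to the monomials. The fixed field of $\operatorname{Aut}(\C)$ is $\mathbb Q$, so this basis is rational. Thus $\cP$ contains a nonzero rational form, a contradiction.
\end{proof}

\begin{lem}\label{open}
For every $x\in\Omega$, the orbit $Fx$ is open in $\R^d$.
\end{lem}

\begin{proof}
The quadratic forms that vanish on $Fx$ form an $F$-invariant space. This space lies in $\R R_x$ by Lemma~\ref{stab}(ii), so it is zero by Lemma~\ref{irr}. Thus the analytic function $g\mapsto R_x(gx)$ on the connected group $F$ is not identically zero. It therefore takes nonzero values arbitrarily near the identity. So we can choose $y\in Fx\cap\Omega$ with $R_x(y)\ne0$. Since $R_y(y)=0$, we have
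\begin{equation}\label{distinct}
\R R_x\cap\R R_y=0.
\end{equation}

Suppose that $Fx$ is not open. Then $\f x\ne\R^d$, so some nonzero linear form vanishes on $\f x$. By Lemma~\ref{stab}(i), this linear form is a combination of $B(x,\cdot)$ and $L$. We have
\[
DQ_x=2B(x,\cdot),\qquad D(L^2)_x=2L(x)L,\qquad L(x)\ne0.
\]
So the linear form equals $DS_x$ for some nonzero $S\in\cP$. For $X\in\f$ and $h\in H$, the $H$-invariance of $S$ gives
\[
(X\cdot S)(hx)=-DS_{hx}(Xhx)=-DS_x(h^{-1}Xhx)=0,
\]
because $h^{-1}Xh\in\f$. Thus the quadratic form $X\cdot S$ vanishes on $Hx$, and Lemma~\ref{stab}(ii) yields
\[
\f\cdot S\subset\R R_x .
\]
Since $Fy=Fx$, the same argument at $y$ gives a nonzero $S'\in\cP$ with $\f\cdot S'\subset\R R_y$.

If $S$ and $S'$ are proportional, then $\f\cdot S=0$ by \eqref{distinct}. If they are not, they span $\cP$, and so $\f\cdot\cP\subset\cP$. As $F$ is connected, it preserves $\R S$ or $\cP$. This contradicts Lemma~\ref{irr}.
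\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $\Omega_+=\{L>0\}\setminus\R e$ is connected, because $d\ge3$. By Lemma~\ref{open} it is covered by pairwise disjoint open $F$-orbits, so it lies in a single orbit. Being a nonempty open cone, it contains a primitive integer vector $z$. Hence
\[
\Omega=\Omega_+\cup(-\Omega_+)\subset Fz\cup F(-z).
\]

Let $x\in\Omega$, and write $x=gw$ with $g\in F$ and $w=\pm z$. Since $F\subset\overline{H\Gamma}$, there are $h_n\in H$ and $\gamma_n\in\Gamma$ with $h_n\gamma_n\to g$. The vectors $\gamma_nw$ are primitive, and
\[
(Q,L)(\gamma_nw)=(Q,L)(h_n\gamma_nw)\longrightarrow(Q,L)(x).
\]
As $\Omega$ is dense in $\R^d$, the closure of the set of values at primitive vectors contains $(Q,L)(\R^d)$.

Finally, $Q$ takes every real value on each affine hyperplane $\{L=b\}$ with $b\ne0$. In case (a), it is unbounded above and below there. In case (b), we have $e\in K$, and $Q(x+te)=Q(x)+2tb$ when $L(x)=b$. So $(Q,L)(\R^d)$ is dense in $\R^2$.
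\end{proof}

\section{Gorodnik's conjecture}

\begin{cor}\label{conj}
Let $Q$ be a nondegenerate quadratic form and $L$ a nonzero linear form on $\R^d$, where $d\ge4$. The values of $(Q,L)$ at primitive integer vectors are dense in $\R^2$ if and only if
\begin{enumerate}
\item[(1)] $Q+\beta L^2$ is indefinite for every $\beta\in\R$, and
\item[(2)] $\alpha Q+\beta L^2$ is not rational for any real $(\alpha,\beta)\ne(0,0)$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (1) and (2). If $Q(e)=0$, Theorem~\ref{main}(b) applies. Otherwise $\R^d=K\oplus\R e$, the form $Q|_K$ is nondegenerate, and
\[
(Q+\beta L^2)(k+te)=Q(k)+\bigl(Q(e)+\beta Q(e)^2\bigr)t^2\qquad(k\in K).
\]
If $Q|_K$ were definite, some $Q+\beta L^2$ would be definite. So $Q|_K$ is indefinite, and Theorem~\ref{main}(a) applies.

The converse is the easy direction, noted in \cite{Go}. If (1) fails, then for some $\beta$ all values $(a,b)$ lie on one side of the curve $a+\beta b^2=0$. If (2) fails, the values at integer points lie in a closed nowhere dense set $\{(a,b):\alpha a+\beta b^2\in\Z\}$ with $(\alpha,\beta)\ne(0,0)$.
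\end{proof}

\end{document}
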